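\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\surf}{S_{n-1}}
\newcommand{\Fq}{F_q^{(a)}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Haus}{\mathcal H^{n-1}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ind}{\mathbf 1}

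\title{Stationarity equations for fractional affine area measures:\\ellipsoid rigidity without strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Qiu proved that a strictly convex body in $\R^n$ is an ellipsoid if its fractional affine area measure of order $q$ is proportional to its surface area measure.
We extend their theorem in two directions.
For a strictly convex body, the equation says that an affine Riesz potential is constant on the boundary.
We show that this constancy characterizes ellipsoids among all bounded sets of finite perimeter, for every $q>-1$; when $q\le0$ we need an integrability condition, which every convex body satisfies.
We then allow flat faces in the equation between measures.
If $n=2$, $q\le1$ or $q\ge n+1$, a solution is an ellipsoid exactly when its surface area measure has full support, and in particular every $C^1$ solution is an ellipsoid.
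The case $n\ge3$, $1<q<n+1$ of this second statement remains open.
We also treat volume ratios with two parameters and construct polytopal solutions converging to a ball.
The proofs rest on an exact identity for the first variation under Steiner symmetrization and on a minimum principle along faces.
\end{abstract}

\section{Introduction}\label{sec_introduction}

The radial mean bodies $R_qK$, $q>-1$, of Gardner and Zhang~\cite{GardnerZhang} interpolate between the polar projection body and the difference body of a convex body $K\subset\R^n$.
For $q\ne0,n$, Haddad and Ludwig~\cite{HaddadLudwig,HaddadLudwigHLS} proved that ellipsoids are the only maximizers of $V(R_qK)/V(K)$ when $q<n$ and the only minimizers when $q>n$.
Xi and Zhao~\cite{XiZhao} computed the first variation of this ratio under Wulff perturbations.
The stationary bodies are those for which
\begin{equation}\label{eq_proportional}
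\Fq(K,\cdot)=c\,\surf(K,\cdot)
\end{equation}
with a constant $c>0$, where $\Fq$ is their fractional affine area measure and $\surf$ is the surface area measure.
We call such bodies \emph{solutions}.

Up to a factor, $\Fq(K,\cdot)$ is the image under the Gauss map of a boundary density $\Vt_q(K,S_qK,\cdot)$.
Xi and Zhao asked whether a body of class $C^2_+$ with constant density must be an ellipsoid.
Zhang and Qiu~\cite[Theorem~1.1]{ZhangQiu} proved more: for $q\ne0,n$, every strictly convex solution is an ellipsoid.
To our knowledge, this is the strongest rigidity theorem known for~\eqref{eq_proportional}.
They also showed that facet-transitive polytopes are solutions, and they left two questions about solutions with flat faces.

\begin{question}[{Zhang and Qiu~\cite[Section~7]{ZhangQiu}}]\label{q_smooth}
Can the boundary of a smooth solution contain a line segment?
\end{question}

\begin{question}[{Zhang and Qiu~\cite[Section~7]{ZhangQiu}}]\label{q_polytopes}
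Must a polytopal solution in $\R^3$ be an affine image of a facet-transitive polytope?
\end{question}

Equation~\eqref{eq_proportional} prescribes only the average of the density over each face.
Strict convexity therefore merges two different problems: to classify the sets with constant density, and to decide when constant averages force a constant density.
We treat them separately.

The first problem makes sense without convexity.
In Section~\ref{sec_potential} we attach to a bounded set $E$ of finite perimeter its \emph{affine potential} $W_q(E,\cdot)$.
For $q>0$, $q\ne n$, it equals
\[
\frac1{n-q}\int_E\|x-y\|_{R_qE}^{\,q-n}\,dy
\]
up to an additive constant.
It is a logarithmic potential for $q=n$, and for $q<0$ it plays the role of an anisotropic fractional mean curvature.
For convex bodies and $q\ne0,n$, it is a nonconstant affine function of the density of Xi and Zhao.
We call $E$ \emph{$q$-admissible} if the integral defining $W_q$ converges absolutely in $L^1$ of the reduced boundary $\partial^*E$.
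This is automatic for $q>0$, and for every $q>-1$ it holds for all convex bodies and all bounded $C^2$ domains.

\textbf{Main results.} Throughout, $n\ge2$.
Our first theorem solves the first problem for all parameters, with no convexity or connectedness assumption.

\begin{theorem}\label{thm_pointwise}
Let $q>-1$, and let $E\subset\R^n$ be a bounded $q$-admissible set of finite perimeter and positive volume.
Then $W_q(E,\cdot)$ is constant $\Haus$-almost everywhere on $\partial^*E$ if and only if $E$ coincides with an ellipsoid up to a null set.
The same holds for every finite sum $\sum_j\lambda_jW_{q_j}(E,\cdot)$ with $\lambda_j>0$, provided $E$ is $q_j$-admissible for each $j$.
\end{theorem}

\begin{corollary}\label{cor_convex}
Let $q>-1$, $q\ne0,n$, and let $K$ be any convex body.
\begin{enumerate}
\item[(i)] If $\Vt_q(K,S_qK,\cdot)$ is constant almost everywhere on $\partial K$, then $K$ is an ellipsoid.
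\item[(ii)] If $K$ satisfies~\eqref{eq_proportional} and almost every point of $\partial K$ is exposed, then $K$ is an ellipsoid.
\end{enumerate}
\end{corollary}

Part (i) removes every regularity hypothesis from the question of Xi and Zhao, and part (ii) contains the theorem of Zhang and Qiu.

For the second problem, let $K^v$ be the face of $K$ with outer normal $v$.
We call an extreme point $x$ of $K$ \emph{charged} if
\[
\surf\bigl(K,\{v\in\Sn:K^v\subset U\}\bigr)>0\qquad\text{for every open set }U\ni x.
\]
All extreme points of a strictly convex body are charged, and no vertex of a polytope is.

\begin{theorem}\label{thm_faces}
Let $q>-1$, $q\ne0,n$, and assume that
\begin{equation}\label{eq_range}
n=2,\qquad\text{or}\qquad q\le1,\qquad\text{or}\qquad q\ge n+1.
\end{equation}
For a convex body $K$ satisfying~\eqref{eq_proportional}, the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is an ellipsoid;
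\item[(b)] $\partial K$ is of class $C^1$;
\item[(c)] the support of $\surf(K,\cdot)$ is the whole sphere;
\item[(d)] every extreme point of $K$ is charged.
\end{enumerate}
\end{theorem}

So the answer to Question~\ref{q_smooth} is negative in the plane for every parameter, and in higher dimensions outside the interval $1<q<n+1$.
We have not settled that question for $n\ge3$ and $1<q<n+1$.
There, our rigidity result for~\eqref{eq_proportional} is Corollary~\ref{cor_convex}(ii).

Because Theorem~\ref{thm_pointwise} allows sums of potentials, it also applies to the two-parameter ratios that motivate~\cite{XiZhao,ZhangQiu}.

\begin{corollary}\label{cor_two}
Let $-1<p\le n\le q$ with $p\ne0$ and $p<q$, and let $K$ be Wulff stationary for $V(R_pK)/V(R_qK)$.
If $K$ is strictly convex, then it is an ellipsoid.
The same is true if $\partial K$ is $C^1$, $p\le1$ and $q\ge n+1$.
\end{corollary}

Finally, condition (c) cannot be relaxed to a quantitative density condition on the normals, even near the ball.

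\begin{theorem}\label{thm_polytopes}
Let $q>-1$, $q\ne0,n$.
There is a sequence of polytopal solutions in $\R^n$ that converges to a ball and whose sets of facet normals converge to $\Sn$.
Moreover, in $\R^3$ the right prism over a regular pentagon is a solution, so the answer to Question~\ref{q_polytopes} is negative.
\end{theorem}

The Euclidean counterparts of Theorem~\ref{thm_pointwise} characterize balls by a constant Riesz potential~\cite{Reichel,LuZhu} or by constant nonlocal mean curvature~\cite{CFSW,CFMN}.
Those proofs use moving planes, which need a kernel invariant under reflections, whereas our kernel depends on the unknown set.
At the local endpoint, which corresponds to $q=-1$, Dai and Wang~\cite[Section~1]{DaiWang} recently proved an affine Alexandrov theorem for connected $C^2$ hypersurfaces.

The idea of symmetrizing a set together with an auxiliary body is due to Milman, Shabelman and Yehudayoff~\cite{MSY}, building on Brock's continuous symmetrization~\cite{Brock}.
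Zhang and Qiu adapted it to~\eqref{eq_proportional}, and the last step of our proof of Theorem~\ref{thm_pointwise} follows their analysis of chord midpoints.
For rigidity of Euclidean potentials by continuous symmetrization, see~\cite{GPSY}.
Our argument differs from~\cite{ZhangQiu} in that no set is actually deformed.
We prove an identity which expresses a boundary integral of $W_q$ as an integral of nonnegative terms, one for each triple of intervals.
The contribution of $R_qE$ cancels because its boundary is a level set.
The identity needs only one-dimensional slicing, and it forces convexity as well as affine chord midpoints.

For Theorem~\ref{thm_faces}, the equation gives a lower bound for $W_q$ at the charged extreme points.
A minimum principle spreads this bound over the faces, and the prescribed averages turn it into an equality.
For $q\le1$ and $q\ge n+1$ the minimum principle comes from concavity, as in O'Hara's work on Euclidean potentials~\cite{OHara}.
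In the plane we obtain it for the remaining parameters from a monotonicity property of ratios of parallel chords.

Section~\ref{sec_preliminaries} fixes notation and states the quoted results.
Section~\ref{sec_potential} introduces the potential, and Section~\ref{sec_steiner} proves the identity.
Rigidity is established in Section~\ref{sec_rigidity}.
Section~\ref{sec_polytopes} contains the examples and the two-parameter results, and Section~\ref{sec_conclusion} describes what remains open.

\section{Preliminaries}\label{sec_preliminaries}

We write $V$ for volume, $B$ for the unit ball and $du$ for spherical measure.
Standard facts on convex bodies are taken from~\cite{Schneider}.
For a convex body $K$, we denote by $h_K$ its support function, by $\ext K$ its set of extreme points, and by $\nu_K$ its outer unit normal, which is defined at the regular boundary points.
Thus $\surf(K,\omega)=\Haus(\nu_K^{-1}(\omega))$.
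For $x\in K$ put $\rho_{K,x}(u)=\max\{s\ge0:x+su\in K\}$.
A star body $L$ has a positive continuous radial function $\rho_L$ and a gauge $\|\cdot\|_L$.
We use the increasing functions
\[
\varphi_q(t)=\frac{t^q-1}q\quad(q\ne0),\qquad \varphi_0(t)=\log t,
\]
with $\varphi_q(0)=-\infty$ when $q\le0$.

\begin{definition}~\cite{GardnerZhang,XiZhao}\label{def_bodies}
For a convex body $K$ and $q>-1$, the radial mean body is given by
\begin{equation}\label{eq_Rq}
\varphi_q\bigl(\rho_{R_qK}(u)\bigr)=\frac1{V(K)}\int_K\varphi_q\bigl(\rho_{K,x}(u)\bigr)\,dx.
\end{equation}
For $q\ne0$, set $S_qK=[(q+1)V(K)]^{1/q}R_qK$ and $\Phi_q(K)=V(S_qK)^{q/n}$, and define
\begin{align*}
\Vt_q(K,L,x)&=\frac1n\int_{\{\rho_{K,x}>0\}}\rho_{K,x}(u)^q\rho_L(u)^{n-q}\,du,\\
\Fq(K,\omega)&=(q+1)\int_{\nu_K^{-1}(\omega)}\Vt_q(K,S_qK,x)\,d\Haus(x).
\end{align*}
\end{definition}

The body $R_qK$ is convex for $q\ge0$~\cite{GardnerZhang}.
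The ratio $V(R_qK)/V(K)$ is affine invariant.
The functional $\Phi_q$ is increasing under inclusion, translation invariant and homogeneous, and hence continuous.

\begin{theorem}~\cite[Theorems~1.1 and~3.10]{XiZhao}\label{thm_variation}
Let $q>-1$, $q\ne0$, and $0\in\interior K$.
Put $K_t=\{x:x\cdot u\le h_t(u)\text{ for all }u\in\Omega\}$, where either $\Omega=\Sn$ and $h_t=h_K+tf$ with $f$ continuous, or $K$ is a polytope, $\Omega$ is a finite set containing its facet normals, and $h_t=h_Ke^{tf/h_K}$.
Then
\[
\frac d{dt}\Big|_{t=0}\log\Phi_q(K_t)=2\Phi_q(K)^{-n/q}\int f\,d\Fq(K),
\qquad
\frac d{dt}\Big|_{t=0}V(K_t)=\int f\,d\surf(K).
\]
\end{theorem}

The second formula is Aleksandrov's; the finite case of the first is also stated in~\cite[Section~2]{LiHuang}.
A body is \emph{Wulff stationary} for a functional if the derivative at $t=0$ vanishes for $\Omega=\Sn$ and every continuous $f$.

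\begin{theorem}~\cite{HaddadLudwig,HaddadLudwigHLS}\label{thm_HL}
For $q>-1$, $q\ne0,n$, every convex body $K$ satisfies
\[
(n-q)\left(\frac{V(R_qB)}{V(B)}-\frac{V(R_qK)}{V(K)}\right)\ge0,
\]
with equality exactly for ellipsoids.
\end{theorem}

Given $e\in\Sn$, we write points of $\R^n$ as $(a,s)\in e^\perp\times\R$ and put $E_a=\{s:(a,s)\in E\}$.
We need Vol'pert's slicing theorem together with the area formula.

\begin{theorem}~\cite[Section~3.11]{AFP},~\cite[Section~2]{CCF}\label{thm_slicing}
Let $E$ be a bounded set of finite perimeter, and let $e\in\Sn$ be arbitrary.
For almost every $a\in e^\perp$, the section $E_a$ is, up to a null set, the union of a finite family $\mathcal I(a)$ of open intervals with disjoint closures, and their endpoints form the set $(\partial^*E)_a$.
For every Borel function $f\ge0$,
\begin{equation}\label{eq_area}
\int_{e^\perp}\sum_{s\in(\partial^*E)_a}f(a,s)\,da\le\int_{\partial^*E}f\,d\Haus.
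\end{equation}
\end{theorem}

\section{Stationarity and the affine potential}\label{sec_potential}

In this section and the next, $q>-1$, and $E$ is a bounded set of finite perimeter with $V(E)>0$.
Its covariogram $G(z)=V(E\cap(E+z))$ is even and compactly supported.
It is Lipschitz, because $V(E\triangle(E+z))\le|z|\,\Haus(\partial^*E)$.

\subsection{Radial mean bodies of sets}

For $z\ne0$ define
\begin{equation}\label{eq_Gamma}
\Gamma(z)=\int_0^\infty r^{q-1}\left(\frac{G(rz)}{V(E)}-\ind_{(0,1]}(r)\right)dr.
\end{equation}
The bracket is $O(r)$ near zero and vanishes for large $r$.
So the integral converges absolutely, uniformly on compact subsets of $\R^n\setminus\{0\}$.

\begin{lemma}\label{lem_body}
The formula $\varphi_q(\rho_{R_qE}(u))=\Gamma(u)$ defines an origin-symmetric star body $R_qE$ with Lipschitz radial function, and $\Gamma=0$ on its boundary.
For convex bodies this definition agrees with~\eqref{eq_Rq}.
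\end{lemma}
\begin{proof}
Put $g=G/V(E)$.
The number $1+q\Gamma(u)$ equals $q\int_0^\infty r^{q-1}g(ru)\,dr$ if $q>0$, and $|q|\int_0^\infty r^{q-1}(1-g(ru))\,dr$ if $q<0$.
It is positive in both cases, so $\Gamma(u)$ lies in the range of $\varphi_q$ on $(0,\infty)$.
For $u,v\in\Sn$,
\[
|\Gamma(u)-\Gamma(v)|\le C|u-v|\int_0^{\operatorname{diam}E}r^q\,dr.
\]
Hence $\rho=\varphi_q^{-1}\circ\Gamma$ is positive, even and Lipschitz on $\Sn$.
A change of variable in~\eqref{eq_Gamma} gives
\[
\Gamma(\lambda u)=\lambda^{-q}\Gamma(u)+\varphi_q(1/\lambda)=\varphi_q(\rho(u)/\lambda),
\]
which vanishes at $\lambda=\rho(u)$.

If $E=K$ is convex, then $G(ru)=V(\{x\in K:\rho_{K,x}(u)\ge r\})$.
Since
\[
\int_0^\infty r^{q-1}(\ind_{(0,t]}(r)-\ind_{(0,1]}(r))\,dr=\varphi_q(t),
\]
Fubini's theorem gives~\eqref{eq_Rq}.
\end{proof}

\begin{remark}
For convex bodies and $q<0$, this Lipschitz estimate appears in~\cite[Section~3.2]{ZhangQiu}.
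\end{remark}

\subsection{The potential}

\begin{definition}\label{def_potential}
Let $L=R_qE$ and $w_r(x)=V(E\cap(x+rL))$.
Put $\kappa(r)=\frac12V(rL)$ for $r\le1$, and $\kappa(r)=V(E)$ for $r>1$.
The \emph{affine potential} of $E$ is
\begin{equation}\label{eq_W}
W_q(E,x)=\int_0^\infty r^{q-n-1}\bigl(w_r(x)-\kappa(r)\bigr)\,dr.
\end{equation}
The set $E$ is \emph{$q$-admissible} if
\[
\int_{\partial^*E}\int_0^1r^{q-n-1}\bigl|w_r(x)-\kappa(r)\bigr|\,dr\,d\Haus(x)<\infty.
\]
\end{definition}

For $x$ in a bounded set, $w_r(x)=V(E)$ once $r$ is large, so there is no convergence issue at infinity.
For $A\in GL(n)$ and $b\in\R^n$, the definitions give $R_q(AE+b)=AR_qE$ and
\begin{equation}\label{eq_covariance}
W_q(AE+b,Ax+b)=|\det A|\,W_q(E,x).
\end{equation}
If $q>0$, then $|w_r-\kappa(r)|\le Cr^n$ shows that $E$ is admissible, and Fubini's theorem gives
\begin{equation}\label{eq_Riesz}
W_q(E,x)=-\int_E\varphi_{q-n}(\|x-y\|_L)\,dy-\frac{V(L)}{2q}.
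\end{equation}

\begin{lemma}\label{lem_admissible}
Every convex body is $q$-admissible for all $q>-1$.
So is every bounded open set with $C^{1,\alpha}$ boundary, if $0<\alpha\le1$ and $\alpha>-q$.
\end{lemma}
\begin{proof}
Every hyperplane through the origin bisects the volume of $L$.
For a $C^{1,\alpha}$ boundary, comparison with the tangent half-space gives $|w_r-\kappa(r)|\le Cr^{n+\alpha}$ on the boundary, which suffices.

Let $K$ be convex with $\delta B\subset K$.
A supporting half-space shows that $w_r\le\kappa(r)$ on $\partial K$.
Put $A(z)=\Haus(\{x\in\partial K:x+z\in K\})$.
The surface area of $K\cap(K-z)$ is at most $A(z)+A(-z)$, and for $|z|<\delta$ this body contains $(1-|z|/\delta)K$.
By monotonicity of surface area,
\[
A(z)+A(-z)\ge(1-|z|/\delta)^{n-1}\Haus(\partial K).
\]
Since $\int_{\partial K}w_r\,d\Haus=\frac12\int_{rL}(A(z)+A(-z))\,dz$, it follows that
\[
0\le\int_{\partial K}(\kappa(r)-w_r)\,d\Haus\le Cr^{n+1}
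\]
for small $r$.
This suffices because $q>-1$.
\end{proof}

\begin{lemma}\label{lem_convex_formula}
Let $K$ be a convex body and $L=R_qK$.
Then $W_q(K,\cdot)\colon\partial K\to[-\infty,0]$ is upper semicontinuous.
If $q\ne n$, then for every $v\in\Sn$ and $x\in K^v$,
\begin{equation}\label{eq_radial}
W_q(K,x)=\frac1{n-q}\left(\int_{\{u\cdot v<0\}}\varphi_q\Bigl(\frac{\rho_{K,x}(u)}{\rho_L(u)}\Bigr)\rho_L(u)^n\,du-V(K)+\frac{V(L)}2\right).
\end{equation}
\end{lemma}
\begin{proof}
On $\partial K$, the integrand in~\eqref{eq_W} is nonpositive and continuous in $x$.
Fatou's lemma gives the first assertion.

For the second, put $t(u)=\rho_{K,x}(u)/\rho_L(u)$.
In polar coordinates, $w_r(x)$, $\frac12V(rL)$ and $V(K)$ are the integrals of $\min\{t,r\}^n$, $r^n$ and $t^n$, respectively, against $\frac1n\rho_L^n\,du$ on the hemisphere $\{u\cdot v<0\}$.
By Tonelli's theorem, $W_q(K,x)$ is the corresponding integral of
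\[
\Theta(t)=\int_0^1r^{q-n-1}\bigl(\min\{t,r\}^n-r^n\bigr)\,dr+\int_1^\infty r^{q-n-1}\bigl(\min\{t,r\}^n-t^n\bigr)\,dr.
\]
We have $\Theta(1)=0$ and $\Theta'(t)=nt^{n-1}\int_t^1r^{q-n-1}\,dr$.
Therefore $\Theta=\frac n{n-q}(\varphi_q-\varphi_n)$, and this also holds at $t=0$ by monotone convergence.
The integral of $\varphi_n(t)$ is $\frac1n(V(K)-\frac12V(L))$, which gives~\eqref{eq_radial}.
\end{proof}

By Lemma~\ref{lem_admissible}, the formula
\[
\mu_q(K,\omega)=\int_{\nu_K^{-1}(\omega)}W_q(K,x)\,d\Haus(x)
\]
defines a finite signed measure on $\Sn$.

\begin{proposition}\label{prop_equation}
For a convex body $K$ and $q\ne0$, there are constants $a>0$ and $b\in\R$ such that
\[
\Vt_q(K,S_qK,x)=a\,q(n-q)W_q(K,x)+b\qquad\text{for almost every }x\in\partial K.
\]
In particular, for $q\ne0,n$, equation~\eqref{eq_proportional} holds if and only if $\mu_q(K,\cdot)$ is a multiple of $\surf(K,\cdot)$.
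\end{proposition}
\begin{proof}
At a regular point $x$, the set $\{\rho_{K,x}>0\}$ agrees with $\{u\cdot\nu_K(x)<0\}$ up to a null set.
Since $S_qK$ is a dilate of $R_qK$, the claim for $q\ne n$ follows from~\eqref{eq_radial}.
For $q=n$ the left side is the constant $V(K)$.
\end{proof}

\section{The first variation under Steiner symmetrization}\label{sec_steiner}

For a bounded interval $I$ with endpoints $I^-<I^+$, write $m_I$ for its midpoint and put $[f]_I=f(I^+)-f(I^-)$.

\subsection{Three intervals}

Let $I,J,N$ be bounded intervals with half-lengths $\alpha,\beta,\gamma>0$, and put
\[
d=m_I-m_J-m_N,\qquad
\Psi=\ind_{[-\alpha,\alpha]}*\ind_{[-\beta,\beta]}*\ind_{[-\gamma,\gamma]},\qquad
\Lambda(I,J,N)=-d\,\Psi'(d).
\]

\begin{lemma}\label{lem_intervals}
We have
\begin{equation}\label{eq_three}
\Psi'(d)=[\ind_J*\ind_N]_I=-[\ind_I*\ind_{-N}]_J=-[\ind_I*\ind_{-J}]_N.
\end{equation}
Moreover $\Lambda(I,J,N)\ge0$, and the inequality is strict if
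\begin{equation}\label{eq_strict}
d\ne0,\qquad \bigl||d|-\gamma\bigr|<\alpha+\beta,\qquad |d|+\gamma>|\alpha-\beta|.
\end{equation}
\end{lemma}
\begin{proof}
The area of $\{(s,t)\in I\times J:s-t\in N\}$ is
\[
\Psi(d)=\int_I\ind_J*\ind_N=\int_J\ind_I*\ind_{-N}=\int_N\ind_I*\ind_{-J}.
\]
Translating $I$, $J$ or $N$ and differentiating gives~\eqref{eq_three}.

The function $f=\ind_{[-\alpha,\alpha]}*\ind_{[-\beta,\beta]}$ is even, nonincreasing on $[0,\infty)$, and strictly decreasing on $[|\alpha-\beta|,\alpha+\beta]$.
Since $\Psi$ is even, we may assume $d>0$.
Then $\Psi'(d)=f(d+\gamma)-f(|d-\gamma|)\le0$.
Under~\eqref{eq_strict}, the interval $(|d-\gamma|,d+\gamma)$ meets $(|\alpha-\beta|,\alpha+\beta)$, so $\Psi'(d)<0$.
\end{proof}

\begin{remark}
This monotonicity is the Riesz rearrangement inequality for intervals.
Its strict form is also used in~\cite{Burchard,MSY,ZhangQiu}.
\end{remark}

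\subsection{The identity}

Fix $e\in\Sn$, let $L=R_qE$, and let $\mathcal I(a)$ be as in Theorem~\ref{thm_slicing}.
For $c\in e^\perp$, let $\mathcal M(c)$ be the family of components of the open set $(\interior L)_c$.
Their endpoints give points of $\partial L$, which is a Lipschitz image of the sphere.
By the area formula,
\begin{equation}\label{eq_count}
\int_{e^\perp}\#\mathcal M(c)\,dc\le\Haus(\partial L)<\infty.
\end{equation}
For $q$-admissible $E$, define
\[
\mathcal D_q(E,e)=-\int_{e^\perp}\sum_{I\in\mathcal I(a)}m_I\,[W_q(E,(a,\cdot))]_I\,da.
\]
This integral converges absolutely by~\eqref{eq_area}.
It pairs the potential with the initial velocity of continuous Steiner symmetrization, under which an interval $I$ moves with velocity $-m_I$.

\begin{proposition}\label{prop_identity}
If $E$ is $q$-admissible, then for every $e\in\Sn$,
\begin{equation}\label{eq_identity}
2\mathcal D_q(E,e)=\int_0^\infty r^{q-n-1}\int_{e^\perp}\int_{e^\perp}\sum_{I,J,M}\Lambda(I,J,rM)\,da\,db\,dr,
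\end{equation}
where the sum is over $I\in\mathcal I(a)$, $J\in\mathcal I(b)$ and $M\in\mathcal M((a-b)/r)$.
In particular, $\mathcal D_q(E,e)\ge0$.
\end{proposition}
\begin{proof}
Fix $r>0$, and let $D(r)$ be the inner double integral in~\eqref{eq_identity}.
By~\eqref{eq_three}, with $N=rM$,
\begin{equation}\label{eq_split}
\Lambda(I,J,N)=-m_I[\ind_J*\ind_N]_I-m_J[\ind_I*\ind_{-N}]_J-m_N[\ind_I*\ind_{-J}]_N.
\end{equation}
For each $I$, the first equality in~\eqref{eq_three} gives $\sum_{J,M}|\Psi'(d)|\le2\mathcal H^1(E_b)$.
Hence
\[
\iint\sum_{I,J,M}|\Psi'(d)|\,da\,db\le2V(E)\int\#\mathcal I(a)\,da<\infty.
\]
All midpoints are bounded for fixed $r$, so we may sum and integrate the three terms of~\eqref{eq_split} separately.

Since $L=-L$ and $V(\partial L)=0$, we have
\[
\int\sum_{J,M}(\ind_J*\ind_{rM})(s)\,db=w_r(a,s),
\qquad
\int\sum_{I,M}(\ind_I*\ind_{-rM})(t)\,da=w_r(b,t).
\]
Thus the first two terms give equal contributions.
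In the third, substitute $a=b+rc$, so that $da=r^{n-1}dc$, and use $m_N=rm_M$ together with
\[
\int\sum_{I\in\mathcal I(b+rc),\ J\in\mathcal I(b)}(\ind_I*\ind_{-J})(rs)\,db=G(r(c,s)).
\]
We obtain
\begin{equation}\label{eq_fixed_r}
D(r)=-2\int\sum_{I\in\mathcal I(a)}m_I[w_r(a,\cdot)]_I\,da-r^n\int\sum_{M\in\mathcal M(c)}m_M[G(r(c,\cdot))]_M\,dc.
\end{equation}

The brackets do not change if we subtract $\kappa(r)$ from $w_r$ and $V(E)\ind_{(0,1]}(r)$ from $G$.
Do so, multiply~\eqref{eq_fixed_r} by $r^{q-n-1}$, and integrate in $r$.
Fubini's theorem applies to the first term by admissibility and~\eqref{eq_area}, and gives $2\mathcal D_q(E,e)$.
It applies to the second by~\eqref{eq_count} and the uniform absolute convergence of~\eqref{eq_Gamma} on $\partial L$, and gives
\[
-V(E)\int\sum_{M\in\mathcal M(c)}m_M[\Gamma(c,\cdot)]_M\,dc.
\]
This is zero, because $\Gamma$ vanishes on $\partial L$.
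\end{proof}

\section{Ellipsoid rigidity}\label{sec_rigidity}

\subsection{Sets with constant potential}

\begin{proposition}\label{prop_equality}
Let $E$ be a bounded $q$-admissible set of finite perimeter and positive volume.
If $\mathcal D_q(E,e)=0$ for every $e\in\Sn$, then $E$ coincides with an ellipsoid up to a null set.
\end{proposition}
\begin{proof}
Fix $e$ and put $\rho=\rho_L(e)$.
By~\eqref{eq_identity}, for almost every $(a,b,r)$ all the terms $\Lambda(I,J,rM)$ vanish.
For small $c\in e^\perp$, let $M(c)\in\mathcal M(c)$ be the component containing $0$.
The gauge of $L$ is continuous and $\|(0,s)\|_L=|s|/\rho$.
Therefore the endpoints of $M(c)$ tend to $\pm\rho$ as $c\to0$.

\emph{Step 1: almost every section is an interval.}
Suppose that $\#\mathcal I(a)\ge2$ on a set of positive measure.
By Lusin's theorem, this set has a compact subset $A$ of positive measure on which the endpoints of the two lowest intervals $I_1(a)<I_2(a)$ are continuous.
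Choose $a_0\in A$ such that every neighborhood of $a_0$ meets $A$ in positive measure.
Let $\alpha_0,\beta_0$ be the half-lengths of $I_2(a_0),I_1(a_0)$.
Let $d_0>\alpha_0+\beta_0$ be the distance between their midpoints, and put $r_0=d_0/\rho$.

As $(a,b,r)\to(a_0,a_0,r_0)$ with $a,b\in A$, the parameters $(\alpha,\beta,\gamma,d)$ of the triple
\[
I_2(a),\qquad I_1(b),\qquad rM((a-b)/r)
\]
tend to $(\alpha_0,\beta_0,d_0,d_0)$.
This limit satisfies the open conditions~\eqref{eq_strict}.
So $\Lambda>0$ on a set of $(a,b,r)$ of positive measure, a contradiction.

\emph{Step 2: $E$ is equivalent to a convex body.}
Let $E^{(1)}$ be the set of points where $E$ has density one.
Take two distinct points of $E^{(1)}$, let $e$ be the direction joining them, and write them as $(a,s_1)$ and $(a,s_2)$.
Let $s_1<s<s_2$.
Among the points $b\in e^\perp$ with $|b-a|<\varepsilon$, all but a set of measure $o(\varepsilon^{n-1})$ have the property that $E_b$ meets both intervals $(s_i-\varepsilon,s_i+\varepsilon)$ in positive measure.
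By Step~1, for small $\varepsilon$ and almost all such $b$, the section $E_b$ contains almost all of $(s-\varepsilon,s+\varepsilon)$.
Hence $(a,s)\in E^{(1)}$.
Thus $E^{(1)}$ is convex, and we may replace $E$ by the convex body $K=\overline{E^{(1)}}$.

\emph{Step 3: chord midpoints lie in a hyperplane.}
Fix $e$ again, and let $Q$ be the interior of the projection of $K$ onto $e^\perp$.
The midpoint $m(a)$ and the half-length $\ell(a)>0$ of $K_a$ are continuous on $Q$.
Given $a_0\in Q$, put $r_0=\ell(a_0)/\rho$.
As $(a,b,r)\to(a_0,a_0,r_0)$, the three half-lengths of $K_a$, $K_b$ and $rM((a-b)/r)$ tend to $\ell(a_0)$, and $d$ tends to zero.
So the last two conditions in~\eqref{eq_strict} hold near this point, and $d=0$ almost everywhere there.

By Fubini's theorem, there are an open ball $U\subset Q$ around $a_0$ and a value of $r$ such that
\[
m(a)-m(b)=r\,m_{M((a-b)/r)}\qquad\text{for almost every }(a,b)\in U\times U.
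\]
The right side depends only on $a-b$.
Hence, for almost every $z$, the continuous function $b\mapsto m(b+z)-m(b)$ is constant on $U\cap(U-z)$.
By continuity this holds for every $z$.
Taking $z=(y-x)/2$ and comparing $b=x$ with $b=(x+y)/2$ gives
\[
2m\Bigl(\frac{x+y}2\Bigr)=m(x)+m(y)\qquad(x,y\in U).
\]
So $m$ is affine on $U$, and therefore on the connected set $Q$.

\emph{Step 4: conclusion.}
What remains is the classical characterization of Bertrand and Brunn.
For every direction, the affine reflection $(a,s)\mapsto(a,2m(a)-s)$ reverses that direction and preserves $K$.
The existence of such reflections is an affine invariant property, so we may assume that the John ellipsoid of $K$ is $B$.
Each reflection then preserves $B$ and is orthogonal.
Thus $K$ is invariant under all orthogonal reflections, and it is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pointwise}]
For a ball, each potential is constant on the boundary by rotational symmetry.
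The same follows for ellipsoids from~\eqref{eq_covariance}.

Conversely, suppose that $\sum_j\lambda_jW_{q_j}(E,\cdot)$ is constant almost everywhere on $\partial^*E$.
By~\eqref{eq_area}, almost every line parallel to a given $e$ avoids the exceptional set.
Hence $\sum_j\lambda_j\mathcal D_{q_j}(E,e)=0$.
Every summand is nonnegative by Proposition~\ref{prop_identity}, so every summand vanishes.
Proposition~\ref{prop_equality} now applies.
\end{proof}

\subsection{A minimum principle on faces}

\begin{lemma}\label{lem_concave}
If $-1<q\le1$ or $q\ge n+1$, then $W_q(K,\cdot)$ is concave on each face $K^v$ of a convex body $K$.
\end{lemma}
\begin{proof}
For fixed $u$, the function $x\mapsto\rho_{K,x}(u)$ is concave on $K$.
If $q\le1$, then $\varphi_q$ is concave and increasing, and $n-q>0$.
The claim follows from~\eqref{eq_radial}, in which the domain of integration is the same for all $x\in K^v$.

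If $q\ge n+1$, then $\varphi_{q-n}$ is convex and increasing, and $\|\cdot\|_{R_qK}$ is a norm.
The claim follows from~\eqref{eq_Riesz}.
\end{proof}

\begin{remark}
For the Euclidean kernel, concavity in these two ranges is behind the uniqueness of radial centers; see~\cite{OHara}.
\end{remark}

In the plane, the following weaker property holds for all $q>1$.

\begin{lemma}\label{lem_planar}
Let $n=2$ and $q>1$.
On every edge of a convex body $K$, the function $W_q(K,\cdot)$ attains its minimum at an endpoint.
\end{lemma}
\begin{proof}
After a rigid motion, the edge is $[a,b]\times\{0\}$ and $K$ lies in the upper half-plane.
Put $L=R_qK$, $U(t)=W_q(K,(t,0))$ and $N(s)=\|(s,1)\|_L$.
The function $N$ is positive and convex and tends to infinity at $\pm\infty$.
For $a<t<b$ and $s\in\R$, let
\[
h_t(s)=\max\{\lambda:(t,0)+\lambda(s,1)\in K\}>0.
\]

The kernel in~\eqref{eq_Riesz} has a gradient of size $O(|z|^{q-3})$, which is locally integrable in the plane.
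So $U$ is of class $C^1$.
Differentiating and substituting $z=\lambda(s,1)$ gives the absolutely convergent integrals
\begin{equation}\label{eq_derivative}
U'(t)=\int_{K-(t,0)}\|z\|_L^{q-3}\,\partial_1\|z\|_L\,dz
=\frac1{q-1}\int_\R N(s)^{q-3}N'(s)\,h_t(s)^{q-1}\,ds.
\end{equation}

Fix $a<t_1<t_2<b$ and put $\tau=t_2-t_1$.
We claim that $h_{t_2}/h_{t_1}$ is nonincreasing.
The function $\psi_i=1/h_{t_i}$ is the restriction of the gauge of $K-(t_i,0)$ to a line, so it is convex.
The boundary point reached from $(t_2,0)$ in direction $(s,1)$ is reached from $(t_1,0)$ in direction $(\sigma,1)$, where $\sigma=\sigma(s)=s+\tau\psi_2(s)$.
Both descriptions give the same height, so
\[
\psi_2(s)=\psi_1(\sigma),\qquad \sigma-s=\tau\psi_1(\sigma).
\]
The second relation shows that the continuous map $s\mapsto\sigma(s)$ is injective.
Since $\sigma(s)>s$ for all $s$, this map is increasing.
Moreover,
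\[
\frac{h_{t_2}(s)}{h_{t_1}(s)}=\frac{\psi_1(s)}{\psi_1(\sigma)}
=1-\tau\,\frac{\psi_1(\sigma)-\psi_1(s)}{\sigma-s}.
\]
A difference quotient of a convex function is nondecreasing in both endpoints, which proves the claim.

Let $s_0$ be a minimum point of $N$, and put $R=(h_{t_2}/h_{t_1})^{q-1}$.
Then $N'(s)(R(s)-R(s_0))\le0$ almost everywhere, so~\eqref{eq_derivative} gives
\[
U'(t_2)\le R(s_0)\,U'(t_1),\qquad R(s_0)>0.
\]
Thus, once $U'$ is negative, it stays negative up to $b$.
It follows that $U\ge\min\{U(a),U(b)\}$ on $[a,b]$.
\end{proof}

Every point of $K^v$ is a finite convex combination of extreme points of $K^v$, and these are extreme points of $K$.
The two lemmas therefore show that, under~\eqref{eq_range}, the function $W=W_q(K,\cdot)$ satisfies
\begin{equation}\label{eq_minimum}
\inf_{\partial K}W=\inf_{\ext K}W.
\end{equation}

\subsection{From averages to pointwise constancy}

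\begin{proposition}\label{prop_averages}
Let $K$ be a convex body, and let $W=\sum_j\lambda_jW_{q_j}(K,\cdot)$ be a nonempty finite sum with $\lambda_j>0$ and $q_j>-1$.
Suppose that, for some $c\in\R$,
\begin{equation}\label{eq_averages}
\int_{\nu_K^{-1}(\omega)}(W-c)\,d\Haus=0\qquad\text{for every Borel set }\omega\subset\Sn.
\end{equation}
Then $K$ is an ellipsoid in each of the following cases:
\begin{enumerate}
\item[(i)] almost every point of $\partial K$ is exposed;
\item[(ii)] every extreme point of $K$ is charged, and~\eqref{eq_minimum} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_admissible} and Theorem~\ref{thm_pointwise}, it is enough to show that $W=c$ almost everywhere.

In case (i), the set $\Sigma$ of regular exposed points has full measure, and $K^{\nu_K(x)}=\{x\}$ for $x\in\Sigma$.
The map $\nu_K$ is continuous on the set of regular points.
For a compact set $C\subset\Sigma$, the set $\omega=\nu_K(C)$ is therefore compact, and $\nu_K^{-1}(\omega)=C$.
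So $\int_C(W-c)\,d\Haus=0$ for all such $C$.
Inner regularity gives $W=c$ almost everywhere.

In case (ii), suppose that $W(x)<c$ at an extreme point $x$.
By upper semicontinuity, $W<c$ on $U\cap\partial K$ for some open set $U\ni x$.
The set $\omega=\{v:K^v\subset U\}$ is open, since the faces $K^v$ depend upper semicontinuously on $v$.
Its preimage $\nu_K^{-1}(\omega)$ lies in $U$, and it has positive measure because $x$ is charged.
This contradicts~\eqref{eq_averages}.
Hence $W\ge c$ on $\ext K$, and by~\eqref{eq_minimum} on all of $\partial K$.
Taking $\omega=\Sn$ in~\eqref{eq_averages} gives $W=c$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_convex}]
By Proposition~\ref{prop_equation} and Lemma~\ref{lem_admissible}, part (i) follows from Theorem~\ref{thm_pointwise}, and part (ii) from Proposition~\ref{prop_averages}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_faces}]
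Clearly (a) implies (b).
If (b) holds, then $\nu_K$ is continuous and onto.
The preimage of a nonempty open subset of $\Sn$ is then nonempty and relatively open in $\partial K$, so it has positive measure.
This is (c).

Assume (c), and let $U$ be an open neighborhood of an extreme point.
By Straszewicz's theorem~\cite[Section~1.4]{Schneider}, $U$ contains an exposed point of $K$.
The open set $\{v:K^v\subset U\}$ is therefore nonempty, and by (c) it has positive surface area measure.
This is (d).

Finally, assume (d).
Proposition~\ref{prop_equation} gives~\eqref{eq_averages} for $W=W_q(K,\cdot)$, and~\eqref{eq_minimum} holds by~\eqref{eq_range}.
Proposition~\ref{prop_averages}(ii) yields (a).
\end{proof}

\begin{remark}
At $q=0$ and $q=n$, equation~\eqref{eq_proportional} is undefined or trivial, but the equation $\mu_q(K,\cdot)=c\,\surf(K,\cdot)$ is meaningful.
With this replacement, the proofs of Corollary~\ref{cor_convex}(ii) and Theorem~\ref{thm_faces} apply to these two parameters without change.
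\end{remark}

\section{Polytopal solutions and two-parameter stationarity}\label{sec_polytopes}

For $q\ne0$, Definition~\ref{def_bodies} gives
\[
\log V(R_qK)=\frac nq\log\Phi_q(K)-\frac nq\log\bigl((q+1)V(K)\bigr).
\]
Along the perturbations of Theorem~\ref{thm_variation}, the derivative of $\log(V(R_qK)/V(K))$ is therefore $\int f\,d\sigma_q(K)$, where
\begin{equation}\label{eq_sigma}
\sigma_q(K,\cdot)=\frac{2n}q\,\Phi_q(K)^{-n/q}\Fq(K,\cdot)-\frac{n+q}{qV(K)}\,\surf(K,\cdot).
\end{equation}
If $\sigma_q(K,\cdot)=0$, then $K$ is a solution.

\subsection{Solutions near the ball}

\begin{proposition}\label{prop_near_ball}
Let $q>-1$, $q\ne0,n$.
Let $\mathcal G$ be the symmetry group of $[-1,1]^n$, and let $\Omega_1\subset\Omega_2\subset\cdots$ be finite $\mathcal G$-invariant subsets of $\Sn$ with dense union and $e_1\in\Omega_1$.
There are solutions $P_j$ of volume one, with facet normals in $\Omega_j$, that converge to a ball.
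\end{proposition}
\begin{proof}
A $\mathcal G$-invariant convex body $K$ with $t=h_K(e_1)$ satisfies $\conv\{\pm te_i\}\subset K\subset[-t,t]^n$.
So the invariant bodies of volume one form a compact family.
The polytopes in this family with facet normals in $\Omega_j$ form a nonempty closed subfamily.
Let $P_j$ maximize the continuous functional
\[
\mathcal F(K)=(n-q)V(R_qK)/V(K)
\]
on that subfamily.

For a $\mathcal G$-invariant function $f$ on $\Omega_j$, the finite perturbations in Theorem~\ref{thm_variation} stay in the subfamily after rescaling.
Hence $\int f\,d\sigma_q(P_j)=0$.
The measure $\sigma_q(P_j,\cdot)$ is $\mathcal G$-invariant and concentrated on $\Omega_j$, so it vanishes.
Thus $P_j$ is a solution.

The polytopes $\{x:x\cdot u\le1\text{ for }u\in\Omega_j\}$ converge to $B$, and after rescaling they are competitors.
Therefore $\liminf\mathcal F(P_j)\ge\mathcal F(B)$.
By Theorem~\ref{thm_HL}, every limit point of $(P_j)$ is an ellipsoid.
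Being $\mathcal G$-invariant, it is the centered ball of volume one.
\end{proof}

\subsection{Products}

\begin{proposition}\label{prop_products}
Let $K=K_1\times K_2\subset\R^k\times\R^{n-k}$, where each factor is a ball or a facet-transitive polytope.
Then $K$ is a solution for every $q>-1$, $q\ne0$.
\end{proposition}
\begin{proof}
Place the centroids of the factors at the origin.
The support of $\surf(K,\cdot)$ consists of two parts, one in each coordinate subspace, and the symmetry group of $K$ acts transitively on each part.
The measure $\sigma_q(K,\cdot)$ is invariant and has no mass outside these parts.
So it equals $\lambda_i\surf(K,\cdot)$ on the $i$th part, for some $\lambda_i\in\R$.

Take $f=h_{K_1\times\{0\}}$ in Theorem~\ref{thm_variation}.
Then $K_t=((1+t)K_1)\times K_2$ is a linear image of $K$.
Affine invariance gives
\[
0=\int f\,d\sigma_q(K)=\lambda_1\int f\,d\surf(K).
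\]
The last integral is positive, so $\lambda_1=0$.
In the same way, $\lambda_2=0$.
\end{proof}

\begin{remark}
Independent dilation of the factors is used in the same way by Li and Huang~\cite[Section~4]{LiHuang}, for the logarithmic Minkowski problem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_polytopes}]
The sequence is given by Proposition~\ref{prop_near_ball}.
Surface area measures are weakly continuous, so the sets of facet normals converge to $\Sn$.
The pentagonal prism is a solution by Proposition~\ref{prop_products}.
It has both pentagonal and quadrilateral facets, so none of its affine images is facet-transitive.
\end{proof}

\subsection{Volume ratios with two parameters}

\begin{proof}[Proof of Corollary~\ref{cor_two}]
Stationarity means that $\sigma_p(K,\cdot)=\sigma_q(K,\cdot)$.
By~\eqref{eq_sigma} and Proposition~\ref{prop_equation}, for $s\in\{p,q\}$ we have
\[
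\sigma_s(K,\cdot)=a_s(n-s)\mu_s(K,\cdot)+b_s\surf(K,\cdot),\qquad a_s>0.
\]
So~\eqref{eq_averages} holds for
\[
W=a_p(n-p)W_p(K,\cdot)+a_q(q-n)W_q(K,\cdot).
\]
Both coefficients are nonnegative, and they are not both zero.
If $K$ is strictly convex, Proposition~\ref{prop_averages}(i) applies.

If $p\le1$ and $q\ge n+1$, then $W$ is concave on faces by Lemma~\ref{lem_concave}, so~\eqref{eq_minimum} holds.
The proof of Theorem~\ref{thm_faces} shows that all extreme points of a $C^1$ body are charged.
Hence Proposition~\ref{prop_averages}(ii) applies.
\end{proof}

\begin{remark}
The introduction of~\cite{ZhangQiu} records the conjecture that ellipsoids maximize $V(R_pK)/V(R_qK)$ for all nonzero $-1<p<q$.
In this generality it is false.
Let $p>n$, and let $C$ be a cube with $V(C)=V(B)$.
Theorem~\ref{thm_HL} gives $V(R_pC)>V(R_pB)$.
As $q\to\infty$, the body $R_qK$ increases to $K-K$~\cite{GardnerZhang}, so $V(R_qC)$ and $V(R_qB)$ both tend to $2^nV(B)$.
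Hence
\[
\frac{V(R_pC)}{V(R_qC)}>\frac{V(R_pB)}{V(R_qB)}
\]
for all sufficiently large $q$.
\end{remark}

\section{Concluding remarks and open questions}\label{sec_conclusion}

Theorem~\ref{thm_pointwise} settles the pointwise problem for every $q>-1$.
It shows that a convex solution of~\eqref{eq_proportional} can fail to be an ellipsoid only if its potential is nonconstant along nontrivial faces.
In the range~\eqref{eq_range}, Theorem~\ref{thm_faces} shows that this happens exactly when the surface area measure misses an open set of directions.

The main remaining question is whether Theorem~\ref{thm_faces} holds for $n\ge3$ and $1<q<n+1$.
The only missing ingredient is the minimum principle~\eqref{eq_minimum}, and by Proposition~\ref{prop_averages} it would be enough to prove it for solutions whose extreme points are all charged.
The same interval of exponents is left uncovered by the concavity arguments for uniqueness of Euclidean radial centers~\cite{OHara,OHaraParallel}.

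A second question concerns two parameters on the same side of $n$.
There the two potentials enter the equation with opposite signs, and the identity~\eqref{eq_identity} no longer forces each term to vanish.
We do not know whether Corollary~\ref{cor_two} extends to $-1<p<q<n$.

\end{document}
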